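\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ex}{\operatorname{Ex}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Jumping of the K\"ahler cone]{Jumping of the K\"ahler cone \\ for Calabi--Yau fourfolds}
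\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A $(-2)$-curve on a K3 surface can be deformed away, and the wall of the K\"ahler cone that it defines then disappears. For Calabi--Yau threefolds this is rare. Wilson's theorem \cite{wil} says that the K\"ahler cone of such a threefold is unchanged by deformation unless the threefold contains a conic bundle over an elliptic curve.

The theorem is a basic tool in the study of families of Calabi--Yau threefolds. For instance, it is the starting point of Lutz's proof that the cone conjecture is deformation invariant in dimension 3 \cite{lutz}. I know of no analog in any higher dimension.

\begin{prob}\label{main.prob}
Let $Y$ be a Calabi--Yau manifold of dimension $n\geq 4$. Which subvarieties of $Y$ can make its K\"ahler cone jump?
\end{prob}

See Definition \ref{cy.defn} for the terminology. This note solves the problem for $n=4$. Besides the analog of Wilson's surfaces, there is exactly one new source of jumps.

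\begin{thm}\label{four.thm}
Let $Y$ be a Calabi--Yau fourfold whose K\"ahler cone jumps. Then $Y$ has an extremal birational contraction whose exceptional set is one of the following.
\begin{enumerate}
\item A divisor contracted to a surface $B$. Outside finitely many points, $B$ is smooth with trivial canonical bundle and the divisor is a conic bundle over it.
\item A disjoint union of planes $\p^2$, each with normal bundle $\Omega^1_{\p^2}$.
\end{enumerate}
Both cases occur.
\end{thm}

Nothing is assumed about the singularities of the exceptional set. Note that $Y$ has no holomorphic 2-form, yet in case (2) the normal bundle is that of a Lagrangian plane.

A jump always produces an extremal contraction whose curves all disappear in some deformation. We call such contractions {\it transient}; see Definition \ref{trans.defn} and Lemma \ref{reduction.lem}. Theorem \ref{four.thm} follows from Example \ref{main.exmp} and the next result, which holds in every dimension.

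\begin{thm}\label{all.thm}
Let $Y$ be a Calabi--Yau $n$-fold and $\pi:Y\to X$ a transient extremal contraction. Let $E$ be an irreducible component of its exceptional set, $k$ the codimension of $E$ and $B:=\pi(E)$.
\begin{enumerate}
\item $\dim B=n-2k$, and every irreducible component of a general fiber of $E\to B$ has normalization $\p^k$.
\item If $k=1$ then, outside a subset of codimension $\geq 2$ in $B$, the base $B$ is smooth with trivial canonical bundle and $E\to B$ is a conic bundle.
\item If $k=2$ then a general fiber of $E\to B$ is a smooth $\p^2$ with normal bundle $\Omega^1_{\p^2}\oplus\OO_{\p^2}^{\,n-4}$ in $Y$.
\end{enumerate}
For $n\geq 3$, every value $1\leq k\leq n/2$ occurs.
\end{thm}

\begin{say}[Earlier work]
Wi\'sniewski proved that $K$-negative extremal rays never disappear in smooth projective families \cite{wis91, wis98}; see \cite{llr} for the K\"ahler case. He compares a topological upper bound for the exceptional set with a lower bound coming from deformations of rational curves. For $K$-trivial rays the two bounds coincide. Part (1) of Theorem \ref{all.thm} is this observation combined with the characterization of $\p^k$ in \cite{cmsb, keb}. Part (2) extends Wilson's theorem.

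Most of the work is in part (3). Small contractions of smooth fourfolds were described by Kawamata in the $K$-negative case \cite{kaw89}, and by Wierzba and Wi\'sniewski in the symplectic case \cite{ww}. Transient planes as in Theorem \ref{four.thm}(2) were recently used by Li to construct non-K\"ahler limits of canonically polarized fourfolds \cite{li}.

Here we have neither a negative canonical class nor a symplectic form. Instead we use that, in the total space of the deformation, the lines of an exceptional plane have a moduli space of the expected dimension. That space may be non-reduced, but it is Gorenstein, and the degree of its socle gives a Chern class inequality.
\end{say}

\subsection*{Further comments and problems}

Proposition \ref{size.prop} and Theorem \ref{plane.thm} only need the canonical class to be trivial on the contracted curves. Thus they also apply to a smooth projective family whose general fiber has ample canonical class, since the special fiber is then minimal by \cite{wis91}. They show that the canonical model of the special fiber has no isolated singular points if $n$ is odd. If $n=4$, each isolated singular point is the image of a single plane with normal bundle $\Omega^1_{\p^2}$.

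For $n\geq 5$, Theorem \ref{all.thm} falls short of a full answer to Problem \ref{main.prob}. I do not know the following.

\begin{prob}
In Theorem \ref{all.thm}, is the canonical class of $B$ trivial when $k\geq 2$? For $k\geq 3$, is the general fiber a smooth $\p^k$ with normal bundle $\Omega^1_{\p^k}\oplus \OO^{n-2k}$?
\end{prob}

\section{Definitions and examples}

We work over $\C$.

\begin{defn}\label{cy.defn}
A {\it Calabi--Yau manifold} is a smooth projective variety $Y$ with $\omega_Y\cong\OO_Y$ and $H^1(\OO_Y)=H^2(\OO_Y)=0$. Its K\"ahler cone is its ample cone, and its line bundles extend uniquely to small deformations. Ampleness is open, so the cone can only grow when $Y$ is deformed. We say that the K\"ahler cone {\it jumps} if some line bundle is not ample on $Y$ but is ample on arbitrarily small deformations of $Y$.
\end{defn}

\begin{defn}[Transient contractions]\label{trans.defn}
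Let $(0\in T)$ be a smooth affine curve and $t$ a function on $T$ whose divisor is the point $0$. Let $\cY\to T$ be a smooth projective morphism with connected $n$-dimensional fibers, and set $Y:=Y_0$. Let $\phi:\cY\to\p^N$ be a morphism such that
\begin{enumerate}
\item $\phi$ is finite on every fiber other than $Y$, and
\item $K_Y$ has degree 0 on every curve contracted by $\phi$.
\end{enumerate}
Let $\pi:Y\to X$ be the first step in the Stein factorization of $\phi|_Y$. We call $\pi$ a {\it transient contraction} and denote its exceptional set by $\ex(\pi)$.

The degree of $\phi^*\OO(1)$ is the same on all fibers, so $\pi$ is birational. By Kawamata--Viehweg vanishing, $R^i\pi_*\OO_Y=0$ for $i>0$. By (1), every curve in $\cY$ that is a deformation of a contracted curve lies in $\ex(\pi)$.

The preimage of a general hyperplane of $\p^N$ gives, after shrinking $T$, a transient contraction of dimension $n-1$. We refer to this as {\it slicing}.
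\end{defn}

\begin{lem}\label{reduction.lem}
If the K\"ahler cone of a Calabi--Yau manifold $Y$ jumps, then $Y$ has a transient contraction of a single extremal ray. Its exceptional set either has codimension $\geq 2$, or is a prime divisor $E$ such that $-E$ is $\pi$-ample.
\end{lem}

Proof. Under a sufficiently ample embedding, the Hilbert scheme contains all small deformations of $Y$. After an \'etale base change all line bundles extend to the universal family. Since ampleness is Zariski open, there is a family $\cY\to T$ over a curve whose generic fiber has a strictly larger ample cone than $Y$.

This larger cone meets the boundary of the nef cone of $Y$ in a nonempty open set. The classes in that set have positive top self-intersection, so they are nef and big on $Y$. The nef cone is rational polyhedral near such classes \cite[5.7]{kaw88}. Hence there is a line bundle $L$ that is ample on the generic fiber and lies in the interior of a facet on $Y$.

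By the base point free theorem \cite[3.3]{km}, some $L^m|_Y$ is globally generated. Its sections extend to $\cY$ since $H^1(Y,L^m)=0$. After shrinking $T$ they define $\phi$. If $E$ is an exceptional prime divisor, it is negative on the ray by \cite[3.39]{km}, so it contains every contracted curve. \qed

\begin{exmp}\label{main.exmp}
Let $s_0,\dots,s_k$ be coordinates on $\p^k$ and set
$$
V_t:=\ker\bigl[(s_0,\dots,s_k,t):\OO(-1)^{k+1}\oplus\OO\to\OO\bigr].
$$
Let $W_t\to\p^k$ be the bundle of lines in $V_t$ and $H$ the dual of its tautological line bundle. Then $H$ is globally generated and $-K_{W_t}=(k+1)H$. For $t\neq 0$ we get $\p^k\times\p^k$ with $H=\OO(1,1)$. For $t=0$ we have $V_0=\Omega^1\oplus\OO$, and $H$ contracts exactly one section $F\cong\p^k$, whose normal bundle is $\Omega^1_{\p^k}$.

Fix $b\geq 0$ with $n:=2k+b\geq 3$, and take a general family of anticanonical hypersurfaces $Y_t\subset W_t\times\p^{b+1}$. These are smooth for small $t$. They are Calabi--Yau by the Lefschetz theorem for $t\neq 0$, hence also for $t=0$. The line bundle $H\boxtimes\OO(1)$ is ample on $Y_t$ for $t\neq 0$. On $Y_0$ it contracts $F\times B$ to $B$, where $B\subset\p^{b+1}$ is a smooth hypersurface of degree $b+2$.

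This gives every value of $k$ in Theorem \ref{all.thm}. The two cases of Theorem \ref{four.thm} are $(k,b)=(1,2)$ and $(2,0)$.
\end{exmp}

Besides standard deformation theory and vanishing theorems, we rely on the following results.

\begin{thm}\label{known.thm}{\ }
\begin{enumerate}
\item \cite{kaw91} Let $\pi:Y\to X$ be a projective birational morphism with $Y$ smooth and $K_Y$ numerically $\pi$-trivial. Then every irreducible component of $\ex(\pi)$ is covered by contracted rational curves.
\item \cite{cmsb}, \cite[3.6]{keb} Let $F$ be a normal projective variety with a covering family of rational curves. Assume that the members through a general point form a proper family and sweep out $F$. Then $F$ is a projective space.
\item \cite{ev, dcm} Let $\pi:Y\to X$ be a birational morphism of projective $n$-folds with $Y$ smooth. Assume that $\pi$ is semismall, that is, $2\dim Z-\dim\pi(Z)\leq n$ for every subvariety $Z\subset Y$. Then $H^q(Y,\Omega^p_Y\otimes\pi^*A)=0$ for $A$ ample and $p+q>n$. If $n=4$ and $F$ is a surface contracted to a point, then $F\cdot F>0$.
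\item \cite[Chap.II]{oss} A semistable rank 2 bundle on $\p^2$ restricts to a general line as $\OO(a)\oplus\OO(b)$ with $|a-b|\leq 1$. A stable one with $c_1=3$ has $c_2\geq 3$, with equality only for $T_{\p^2}$. \qed
\end{enumerate}
\end{thm}

\section{The size of the exceptional set}

The following proves Theorem \ref{all.thm}(1). Semismallness is due to Wi\'sniewski \cite{wis91, wis98}, who derives it from the hard Lefschetz theorem. We use Koll\'ar's local argument \cite[Secs.2,4]{kol-gl}, which compares the exceptional set with a nearby Stein fiber.

\begin{prop}\label{size.prop}
A transient contraction $\pi:Y\to X$ is semismall. If $E\subset\ex(\pi)$ is an irreducible component of codimension $k$, then every irreducible component of a general fiber of $E\to\pi(E)$ has normalization $\p^k$.
\end{prop}

Proof. To prove $2\dim Z-\dim\pi(Z)\leq n$ we may assume, by slicing, that $\phi(Z)$ is a point. Choose a small closed ball around this point whose boundary is transversal to $\phi|_Y$, and let $U_t\subset Y_t$ be its preimage. For small $t$ the $U_t$ form a differentiable fiber bundle. For $t\neq 0$ the interior of $U_t$ is finite over a ball, hence Stein. Therefore
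$$
H_j(U_0,\Q)\cong H_j(U_t,\Q)=0\quad\text{for } j>n.
$$
The class of $Z$ in $H_{2\dim Z}(U_0,\Q)$ is nonzero, since $Z$ has positive degree for an ample class. Thus $2\dim Z\leq n$.

For the second claim we slice until a component $F$ of a general fiber is itself a component of $\ex(\pi)$. Then $n=\dim F+k$, and semismallness gives $\dim F\leq k$.

By (\ref{known.thm}.1), $F$ is covered by rational curves. Let $f:\p^1\to F$ be a general member of a covering family of least degree. The deformations of $f$ in $\cY$ have dimension at least $\dim\cY-K_{\cY}\cdot f_*\p^1=n+1$ by \cite[II.1.2]{rc}. They stay in $\ex(\pi)$, hence in $F$, and they lift to the normalization $\bar F$.

We get a covering family of rational curves on $\bar F$ of dimension $\geq n-2$. The members through a general point form a family of dimension $\geq k-1$, which is proper by minimality. By bend-and-break they sweep out a set of dimension $\geq k$. So $\dim F=k$ and (\ref{known.thm}.2) applies. \qed

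\section{The main technical theorem}

\begin{thm}\label{plane.thm}
Let $\pi:Y\to X$ be a transient contraction of dimension 4 and $x$ an isolated point of $\pi(\ex(\pi))$. Then the reduced fiber $\pi^{-1}(x)$ is a smooth $\p^2$ with normal bundle $\Omega^1_{\p^2}$.
\end{thm}

This implies Theorem \ref{all.thm}(3). Indeed, in that case $\pi$ is small. After slicing $n-4$ times, all exceptional fibers are isolated by Proposition \ref{size.prop}. So a general fiber of $E\to B$ is a plane whose normal bundle is an extension of $\OO^{n-4}$ by $\Omega^1$. The plane moves in a family of dimension $n-4$ and $H^0(\Omega^1)=0$, hence the extension splits.

\medskip
Proof. By Proposition \ref{size.prop}, every irreducible component $F$ of the fiber has normalization $\nu:\p^2\to F\subset Y$. Call $F$ {\it ramified} if $d\nu$ drops rank along a curve.

For a component that is not ramified, Lemma \ref{unram.lem} shows that $\nu$ is an immersion with normal bundle $\Omega^1_{\p^2}$. If there are ramified components, then by Lemma \ref{sextic.lem} one of them is a specific surface, and Lemma \ref{nosextic.lem} rules that surface out. Finally, Lemma \ref{disjoint.lem} shows that the fiber has only one branch at each point. Since the fiber is connected, it is a single embedded plane. \qed
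\medskip

The notation of Theorem \ref{plane.thm} is in force for the rest of this section.

\begin{say}[The conormal bundle]\label{conormal.say}
Set $G:=\ker[\nu^*\Omega^1_Y\to\Omega^1_{\p^2}]$. It is reflexive, hence locally free of rank 2.

By (\ref{known.thm}.3), $R^2\pi_*\Omega^3_Y=0$. The fibers have dimension $\leq 2$, and the cokernel of $\Omega^3_Y\to\nu_*\nu^*\Omega^3_Y$ is supported in dimension $\leq 1$. So $H^2(\p^2,\nu^*\Omega^3_Y)=0$. Since $\nu^*K_Y$ is trivial, Serre duality gives $H^0(\nu^*\Omega^1_Y(-3))=0$. In particular
$$
H^0\bigl(\p^2,G(-3)\bigr)=0.
\eqno{(\ref{conormal.say}.1)}
$$
\end{say}

\begin{say}[The socle of a moduli space]\label{socle.say}
The space of genus 0 stable maps to $\cY$ has a perfect obstruction theory \cite{beh}; let $\TT$ be its virtual tangent complex. For contracted curves the expected dimension is $\dim\cY-3=2$.

Let $M$ be an open subset of this space, consisting of maps without automorphisms, such that $P:=M_{\rm red}$ is a smooth connected surface. Since $M$ has the expected dimension, it is a local complete intersection and $\omega_M=(\det\TT)^{-1}$. In particular $M$ has no embedded points.

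Let $\fn\subset\OO_M$ be the nilradical and $\cS\subset\OO_M$ its annihilator. Duality gives $\omega_P={\mathcal H}om(\OO_P,\omega_M)$. Thus $\cS$ is a line bundle on $P$ and
$$
\cS\cong\det\bigl(\TT|_P-T_P\bigr).
\eqno{(\ref{socle.say}.1)}
$$
The function $t$ is nilpotent on $M$, and $M_0:=(t=0)$ is the corresponding space of maps to $Y$.
\end{say}

\begin{say}[Lines]\label{lines.say}
Let $P$ be the set of lines $\ell\subset\p^2$ whose image lies neither in the singular locus of $F$ nor in another component of the fiber. It is the complement of a finite set in the dual plane.

The map $\ell\mapsto\nu|_\ell$ is injective on points and on tangent vectors of $P$. Every nearby map to $\cY$ lands in $F$ and lifts to a line. So $P=M_{\rm red}$ for an open set $M$ as in (\ref{socle.say}).

Let $p:I\to P$ be the universal line and $q:I\to\p^2$ the projection. Consider the K-theory class $\cN:=\nu^*T_{\cY}-T_{\p^2}$. Then $\TT|_P-T_P=Rp_*q^*\cN$. By Riemann--Roch, its degree on a pencil of lines is $\ch_2(\cN)+\frac12c_1(\cN)$. Here $c_1(\cN)=-3$ and $\ch_2(\cN)=-c_2(Y)\cdot F-\frac32$. Hence
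$$
\cS\cong\OO_P(\gamma)\quad\text{where}\quad \gamma:=-3-c_2(Y)\cdot F.
\eqno{(\ref{lines.say}.1)}
$$
Since $\chi(\ell,\nu^*T_Y)=4$, the tangent space of $M_0$ at $\ell$ has dimension
$$
h^0(\ell,\nu^*T_Y)-3=1+h^0\bigl(\ell,\nu^*\Omega^1_Y(-2)\bigr).
\eqno{(\ref{lines.say}.2)}
$$
\end{say}

\begin{lem}\label{unram.lem}
If $F$ is not ramified then $\nu$ is an immersion with normal bundle $\Omega^1_{\p^2}$, and $\gamma=0$.
\end{lem}

Proof. The cokernel of $\nu^*\Omega^1_Y\to\Omega^1_{\p^2}$ has finite length $r$. So $c_1(G)=3$, and comparing Chern characters gives
$$
\gamma=3-c_2(G)-r.
\eqno{(\ref{unram.lem}.1)}
$$
By (\ref{conormal.say}.1), either $G$ is stable or there is an exact sequence
$$
0\to\OO(2)\to G\to I_Z(1)\to 0
\eqno{(\ref{unram.lem}.2)}
$$
with $Z$ finite. In both cases $G|_\ell\cong\OO(2)\oplus\OO(1)$ for a general line. By (\ref{lines.say}.2), $M_0$ is generically reduced. That is, $t$ generates $\fn$ at the generic point.

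Let $m$ be minimal with $t^m=0$ on $M$. As $M$ has no embedded points, $t^{m-1}$ is a nonzero section of $\cS$. Hence $\gamma\geq 0$.

\medskip
{\it Claim} \ref{unram.lem}.3. If $\gamma=0$ then $M_0=P$.
\medskip

Set $A_i:=\ker(t^{m-i})\subset\OO_M$. Then $A_0=\OO_M$, $A_1=\fn$, $A_{m-1}=\cS$ and $A_m=0$. Multiplication by $t$ gives injections
$$
\OO_P=A_0/A_1\hookrightarrow A_1/A_2\hookrightarrow\cdots\hookrightarrow A_{m-1}/A_m=\cS.
$$
If $\gamma=0$ then the composite is an isomorphism, and so is each step. Thus $\fn=(t)$, proving the claim.

If $G$ is stable, then (\ref{unram.lem}.1) and (\ref{known.thm}.4) give $r=\gamma=0$ and $G\cong T_{\p^2}$, as required. Otherwise $c_2(G)=2+\operatorname{length}Z$, so $r+\operatorname{length}Z\leq 1$.

If $r+\operatorname{length}Z=0$ then $\nu$ is an immersion with normal bundle $\OO(-1)\oplus\OO(-2)$. Then $H^1(\nu^*T_Y)=0$ and $\nu$ deforms to the nearby fibers, which is impossible.

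If $r+\operatorname{length}Z=1$ then $\gamma=0$. Let $\ell\in P$ pass through the point that supports $Z$ or the cokernel. Then $\nu^*\Omega^1_Y|_\ell$ contains $\OO(3)$ in the first case. In the second case it contains a rank 2 subbundle of degree 4, the saturation of $G|_\ell$. By (\ref{lines.say}.2) the tangent space of $M_0$ at $\ell$ has dimension $\geq 3$, contradicting the claim. \qed

\begin{lem}\label{finite.lem}
Assume that $F$ is not ramified, and let $\nu':\p^2\to Y$ be the normalization of any component of the fiber. Then the fiber product of $\nu$ and $\nu'$ is finite, apart from the diagonal when $\nu=\nu'$.
\end{lem}

Proof. The immersion $\nu$ factors as an embedding $\p^2\subset U$ into a complex manifold followed by a local biholomorphism $U\to Y$. The conormal bundle is ample. By Grauert's criterion \cite{gra}, after shrinking $U$, the plane is the common zero set of holomorphic functions on $U$.

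The surface $S:=U\times_{Y,\nu'}\p^2$ is smooth and maps locally biholomorphically to $\p^2$. A 1-dimensional component of the fiber product is a compact curve $C\subset S$. Some holomorphic function on $S$ vanishes on $C$ without vanishing near $C$, so $C^2\leq 0$. On the other hand $K_S\cdot C\leq -3$, so $C^2\geq 1$ by adjunction. This is a contradiction. \qed
\medskip

Next we bound the non-normal locus of a ramified component. The method of isolating one exceptional divisor and applying vanishing is Kawamata's; compare \cite{kaw89}.

\begin{lem}\label{sextic.lem}
If the fiber has ramified components, then one of them is isomorphic to
$$
\Sigma:=\operatorname{Proj}\C[x_0,x_1,w^2,w^3]=(v^2=y^3)\subset\p(1,1,2,3).
$$
\end{lem}

Proof. In this proof we replace $X$ by a small affine neighborhood of $x$. Let $L$ be ample on $Y$. Since $\pi$ is small, the base ideal of $L^{-1}$ is trivial off the fiber. Take a log resolution $g:W\to Y$ of this ideal and of the fiber, with exceptional divisors $S_i$ lying over $x$.

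The negative of the fixed part of $g^*L^{-1}$ is the sum of $g^*L$ and a free divisor. A small perturbation of it is an ample $\Q$-divisor $-\sum b_iS_i$ with all $b_i>0$. Write $K_W=g^*K_Y+\sum a_iS_i$. We may assume that the numbers $(a_i+1)/b_i$ are distinct.

Among the $S_i$ that map onto a ramified component, let $S$ be the one with the smallest $c:=(a_i+1)/b_i$. Put $F:=g(S)$ and
$$
D:=\textstyle\sum\lceil a_i-cb_i\rceil S_i,\qquad J:=g_*\OO_W(D),\qquad J':=g_*\OO_W(D+S).
$$
By Kawamata--Viehweg vanishing, $\OO_W(D)$ and $\OO_W(D+S)$ have no higher cohomology and no higher direct images on $Y$. Thus the ideals $J\subset J'\subset\OO_Y$ have no higher cohomology. The same then holds for
$$
\cI:=J'/J=g_*\OO_S(D+S).
$$

At the generic point of $F$ we have $J'=\OO_Y$ and $J=I_F$. The sheaf $\cI$ is torsion free on $F$, so it embeds in $\OO_F$. It is also a $\nu_*\OO_{\p^2}$-module, since $S\to F$ factors through $\nu$. Hence $\cI$ is a nonzero ideal of $\OO_{\p^2}$ that is contained in $\OO_F$, and $H^1(\cI)=H^2(\cI)=0$.

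Let $R$ be an irreducible curve along which $d\nu$ drops rank. The map $R\to\nu(R)$ is generically unramified. Therefore
$$
\text{no local function on $F$ vanishes to order exactly 1 along $R$.}
\eqno{(\ref{sextic.lem}.1)}
$$
Also, $\cI$ is not trivial at the generic point of $R$, since $F$ is not normal there. So $\cI\subset\OO(-2R)$. The vanishing of $H^2(\cI)$ shows that $R$ is a line and that $\OO(-2R)/\cI$ has finite length. The vanishing of $H^1(\cI)$ then gives $\cI=\OO(-2R)$.

\medskip
{\it Claim} \ref{sextic.lem}.2. $H^1(F,\OO_F)=0$.
\medskip

Since $H^1(\OO_Y/J)=0$, it is enough to show that $H^2(I_F/J)=0$. By the choice of $c$, the ideal $J$ is trivial at the generic points of the other ramified components. Let $J''$ be the intersection of the primary components of $J$ along the components that are not ramified. The map $I_F/J\to\OO_Y/J''$ has kernel supported in dimension $\leq 1$. Its cokernel has finite length by Lemma \ref{finite.lem}. So $H^2(I_F/J)\cong H^2(\OO_Y/J'')$, which is a quotient of $H^2(\OO_Y)=0$. This proves the claim.

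Let $C\subset F$ be the curve defined by $\cI$. Then $\OO_C\subset\nu_*\OO_{2R}$, and $C$ is integral by (\ref{sextic.lem}.1). The claim gives $H^1(\OO_C)=0$, so $C\cong\p^1$.

Let $e$ be the degree of $R\to C$. At a general point of $C$, the complete local ring of $F$ is
$$
\C[[u]]+\textstyle\bigoplus_{i=1}^e w_i^2\,\C[[u,w_i]].
$$
Its embedding dimension is $1+2e$, and this is at most 4. Hence $e=1$.

Line bundles on the double line $2R$ are determined by their degree, so $2R\to C$ is given by two linear forms $x_0,x_1$. Together with an equation $w$ of $R$, they are coordinates on $\p^2$. Since $\OO_F$ is the preimage of $\OO_C$ in $\nu_*\OO_{\p^2}$, we get $F\cong\Sigma$. \qed

\begin{lem}\label{nosextic.lem}
No component $F$ of the fiber is isomorphic to $\Sigma$.
\end{lem}

Proof. Assume the contrary. We prove that $\gamma\leq -14$ and that $\gamma\geq -2$.

The surface $\Sigma$ is a sextic in the smooth locus of $\p(1,1,2,3)$. Its virtual tangent bundle therefore has $c_1^2=1$ and $c_2=11$. Computing the second Chern class of its normal bundle in $Y$, we get
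$$
F\cdot F=c_2(Y)\cdot F+1-11=-13-\gamma.
$$
This is positive by (\ref{known.thm}.3), so $\gamma\leq -14$.

Now let $R:=(w=0)$. Near any point of $R$ there are local coordinates $(u,w)$ on $\p^2$ and $(u,y,v,s)$ on $Y$ such that
$$
\nu(u,w)=(u,w^2,w^3,0)\quad\text{and}\quad I_F=(v^2-y^3,\ s).
$$
Thus $c_1(G)=4$. By (\ref{conormal.say}.1) $G$ is semistable, so $G|_\ell\cong\OO(2)^2$ for a general line. The cokernel $N$ of $d\nu$ sits in an exact sequence
$$
0\to\OO_R(2)\to N\to G^*\to 0.
$$
Its torsion is generated by the derivation $w^{-1}\partial/\partial w$ of the homogeneous coordinate ring, which has degree $-2$.

Let $\fn_0$ be the nilradical of $\OO_{M_0}$. The dual of $\fn_0/\fn_0^2$ is $p_*q^*N$. We have $p_*q^*G^*=0$, and $\ell\mapsto\ell\cap R$ has degree 1 on a general pencil. Therefore
$$
(\fn_0/\fn_0^2)^*\cong p_*q^*\OO_R(2)\cong\OO_P(2).
\eqno{(\ref{nosextic.lem}.1)}
$$

\medskip
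{\it Claim} \ref{nosextic.lem}.2. $\fn_0^2=0$ at the generic point of $M_0$.
\medskip

Near a general line $\ell$, the scheme $M_0$ is a multiple of a smooth surface in a smooth threefold. If the claim fails, there is a deformation $f_\epsilon$ of $f:=\nu|_\ell$ in $Y$ over $\C[\epsilon]/(\epsilon^3)$ whose first order term is a nonzero torsion section of $N|_\ell$.

This term is generically tangent to $F$, so $f_\epsilon^*I_F\subset(\epsilon^2)$. Dividing by $\epsilon^2$ gives a homomorphism
$$
\lambda:f^*(I_F/I_F^2)\to\OO_\ell.
$$
Use $w$ as a coordinate on $\ell$ at $\ell\cap R$, and write
$$
f_\epsilon^*y=w^2+\epsilon y_1+\epsilon^2y_2,\qquad f_\epsilon^*v=w^3+\epsilon v_1+\epsilon^2v_2.
$$
Our assumption says that $v_1=\frac32wy_1$ and $y_1(0)\neq 0$. Hence
$$
\lambda(v^2-y^3)=v_1^2+2w^3v_2-3w^2y_1^2-3w^4y_2=-\tfrac34y_1(0)^2w^2+O(w^3).
$$
The map $f^*(I_F/I_F^2)\to G|_\ell$ is an isomorphism away from $\ell\cap R$. At that point $G$ is generated by $ds$ and $w^{-3}d(v^2-y^3)$. So $\lambda$ defines a nonzero map $G|_\ell\to\OO_\ell(1)$. This is impossible since $G|_\ell\cong\OO(2)^2$, and the claim follows.

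Let $i$ be maximal with $t^i\neq 0$ on $M$. If $t^i\fn=0$, then $t^i$ is a nonzero section of $\cS$ and $\gamma\geq 0$. Otherwise $t^i\fn\neq 0$, while $t^i\fn^2=0$ by the claim and the absence of embedded points. Multiplication by $t^i$ is then a nonzero map $\fn_0/\fn_0^2\to\cS$. By (\ref{nosextic.lem}.1), $\gamma\geq -2$. \qed
\medskip

Now no component is ramified. It remains to separate the branches, for which we apply (\ref{socle.say}) to pairs of lines.

\begin{lem}\label{disjoint.lem}
Let $\nu_1,\nu_2:\p^2\to Y$ be normalizations of components of the fiber, and assume that $\nu_1(p_1)=\nu_2(p_2)$. Then $\nu_1=\nu_2$ and $p_1=p_2$.
\end{lem}

Proof. Assume not, and let $z\in Y$ be the common image. Glue a line $\ell_1\ni p_1$ to a line $\ell_2\ni p_2$ at these points. We get stable maps without automorphisms, parametrized by $P:=\p^1\times\p^1$.

These maps cannot be smoothed. Indeed, a family of maps with irreducible general domain lifts to a single normalization, which would force $(\nu_1,p_1)=(\nu_2,p_2)$. The image of the node cannot move, by Lemma \ref{finite.lem}. So $P$ is the underlying set of an open subset $M$ of the moduli space.

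The locus $M_1\subset M$ where the node persists is the zero scheme of a section $\delta$ of a line bundle $\cD$, and
$$
\cD|_P\cong T_{p_1}\ell_1\otimes T_{p_2}\ell_2\cong\OO(-1,-1).
$$
Evaluation at the node is a morphism $M_1\to\cY$ whose set-theoretic image is $z$.

Let $\cN_i$ be the normal bundle of $\nu_i$ in $\cY$. It is an extension of $\OO$ by $\Omega^1_{\p^2}$, so $H^0(\ell_i,\cN_i(-p_i))=0$. This shows that the scheme-theoretic fiber of $M_1\to\cY$ over $z$ is $P$. Thus $P=M_{\rm red}$, and $\fn$ is generated modulo $\delta$ by the maximal ideal $\fm_z\subset\OO_{\cY,z}$.

Let $j\geq 0$ be maximal with $\delta^j\neq 0$. Choose $h\in\OO_{\cY,z}$ such that $h\delta^j\neq 0$ and $\fm_zh\delta^j=0$. Then $h\delta^j$ is a nonzero map
$$
\OO_P(j,j)\to\cS.
\eqno{(\ref{disjoint.lem}.1)}
$$
On the other hand, in the K-group of $P$ we have
$$
\TT|_P-T_P=\cD+T_z\cY+\textstyle\sum_i\bigl(R\Gamma(\ell_i,\cN_i)-\cN_i|_{p_i}\bigr).
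$$
The term $R\Gamma(\ell_i,\cN_i)$ has degree $\gamma=0$ by Lemma \ref{unram.lem}. So (\ref{socle.say}.1) gives $\cS\cong\OO(-1,-1)$, contradicting (\ref{disjoint.lem}.1). \qed

\section{Transient divisors}

Here we prove Theorem \ref{all.thm}(2). Thus $E=\ex(\pi)$ is a prime divisor, $-E$ is $\pi$-ample and $\dim B=n-2$. By semismallness, the fibers are 1-dimensional outside a subset of codimension $\geq 2$ in $B$.

Let $Z_x$ be such a fiber, with its scheme structure. Its ideal is generated by global sections near $x$, and $R^1\pi_*\OO_Y=0$. Hence
$$
H^0(\OO_{Z_x})=\C\quad\text{and}\quad H^1(\OO_{Z_x})=0.
$$

\begin{lem}\label{conic.lem}
There is a smooth open set $B^\circ\subset B$, with complement of codimension $\geq 2$, over which $E\to B$ is flat and has plane conics as fibers.
\end{lem}

Proof. First slice down to dimension 2. We get the minimal resolution of Du~Val singularities, on which the reduced exceptional curve is negative on each of its components. So each singularity is $A_1$ or $A_2$. Hence, for general $x\in B$, the curve $Z_x$ is reduced and $-E\cdot Z_x=2$.

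Next let $x$ be a general point of a subvariety of codimension 1 in $B$, and set $Z:=Z_x$. We show that $-E\cdot Z=2$. For this we slice down to a threefold $Y'$, with its family $\cY'\to T$.

The canonical bundle of $Y'$ is trivial on $Z$. By Serre duality, $\ext^1_{Y'}(\OO_Z,\OO_Z)$ and $\ext^2_{Y'}(\OO_Z,\OO_Z)$ have the same dimension. So the deformation space of the sheaf $\OO_Z$ in $\cY'\to T$ has dimension $\geq\dim T=1$. Since $h^0(\OO_Z)=1$ and $h^1(\OO_Z)=0$, this space is the germ of the relative Hilbert scheme at $Z$.

Thus there are subschemes $Z'\neq Z$ arbitrarily close to $Z$. They lie in $Y'$ and have $H^0(\OO_{Z'})=\C$. So $Z'\subset Z_{x'}$ for some $x'$ near $x$. We have $x'\neq x$, since $Z'$ and $Z$ have the same Hilbert polynomial. Therefore $-E\cdot Z\leq -E\cdot Z_{x'}=2$. The reverse inequality holds by semicontinuity.

Hence there is an open set $B^\circ$, with complement of codimension $\geq 2$, over which the $Z_x$ have Hilbert polynomial $2j+1$ with respect to $-E$. The scheme-theoretic preimage of $B^\circ$ is then flat over $B^\circ$ and generically reduced, so it coincides with $E$ there. Each $Z_x$ has no embedded points, degree 2 and $\chi=1$, so it is a plane conic.

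Finally, fix $x\in B^\circ$ and let $\fm$ be the maximal ideal of $\OO_{B,x}$. The conormal bundle of $Z_x$ in $Y$ has rank $n-1$ and degree 2. By flatness it surjects onto the trivial bundle $(\fm/\fm^2)\otimes\OO_{Z_x}$. Hence $\dim\fm/\fm^2\leq n-2$, and $B$ is smooth at $x$. \qed

\begin{say}[Proof of Theorem \ref{all.thm}(2)]
It remains to show that $\omega_{B^\circ}$ is trivial. For $x\in B^\circ$, the normal bundle of $Z:=Z_x$ sits in an exact sequence
$$
0\to\OO_Z^{\,n-2}\to N_Z\to\OO_Z(E)\cong\omega_Z\to 0.
$$
So $h^0(N_Z)=n-2$ and $h^1(N_Z)=1$. Thus $B^\circ$ is an open subscheme of $\hilb(Y)$. The obstruction spaces $H^1(N_Z)$ form the line bundle
$$
R^1\pi_*\OO_E(E)\cong R^1\pi_*\omega_E\cong\omega_{B^\circ}.
$$

Let $H\subset\hilb(\cY/T)$ be the open subscheme supported on $B^\circ$. Locally, $H$ is defined by one equation in a variety that is smooth of relative dimension $n-2$ over $T$. Since $\pi$ is transient, this equation vanishes only on $t=0$. So it is a unit times $t^m$, where $m$ is constant because $B^\circ$ is connected. In other words, $H$ is smooth over $\spec\C[t]/(t^m)$.

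Locally, lift $H$ to a smooth scheme over $\C[t]/(t^{m+1})$. The obstruction to extending the universal subscheme over the lift is a local section of $\omega_{B^\circ}$. Any two lifts are locally isomorphic, so these sections glue.

If the resulting section vanished at $x$, then $Z_x$ would extend over $\C[t]/(t^{m+1})$. This is impossible since $t^m=0$ on $H$. Hence $\omega_{B^\circ}$ has a nowhere zero section. \qed
\end{say}

\end{document}
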